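\documentclass[aps, reprint, nofootinbib]{revtex4-1}
\usepackage{amsmath, amssymb, hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Does Broken Parity Unlock the Seesaw?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the minimal Left-Right symmetric model the neutrino Dirac mass matrix should follow from the light and heavy Majorana mass matrices. When the Left-Right symmetry is parity, a general analytic solution has been known only for a real bi-doublet vacuum. I treat the complex vacuum. For a given mismatch between the left and right charged lepton rotations, the Dirac matrix is an explicit rational function of the Majorana matrices, exact in the parity breaking parameter and subject to three sum rules. The mismatch itself follows from an iteration with a proven convergence criterion and error bound. With no assumption on the size of any parameter, I show that the full problem generically has a single solution. The same data also fix the left-handed triplet vev and the spontaneous CP phase up to a finite ambiguity.
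\end{abstract}

\maketitle

\section{Prologue}

Measuring the mass of a charged fermion fixes its Yukawa coupling. The seesaw by itself offers nothing similar. Even if the light and heavy mass matrices $M_\nu$ and $M_N$ were both known, the Dirac matrix $M_D$ would still contain an arbitrary complex orthogonal matrix~\cite{CI}.

The Left-Right (LR) symmetric model~\cite{LR,seesaw} does better. It allows $M_N$ to be measured at colliders~\cite{KS}, and its discrete symmetry constrains $M_D$. The central claim of Senjanovi\'c's review~\cite{key} is that $M_D$ is then determined. The review gives the formula for the case of charge conjugation $\mathcal C$, and states that parity $\mathcal P$ leads to essentially the same conclusion.

For $\mathcal P$ the problem has remained partly open. It is solved analytically when $M_D$ is Hermitian~\cite{ST1,ST2,ST3}. Otherwise there is a numerical search~\cite{Kiers}, and a recent review~\cite{TelloReview} reports nothing beyond it. I know of no formula, solvability criterion or uniqueness proof for the general case. These are the subject of this paper.

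\paragraph*{Disclaimer.} As in~\cite{ST2,Kiers}, I work at tree level with the usual seesaw formula and an invertible $M_N$. Both Majorana matrices are taken as exactly known, phases included, in the basis where the charged lepton masses are diagonal and positive. I do not study how well they can be measured.

\section{General view}\label{view}

The results need a little notation. Let $m=\diag(m_e,m_\mu,m_\tau)$, and let the unitary matrix $U_e$ be the mismatch between the left and right charged lepton rotations. The bi-doublet vev has an angle $\beta$ and a phase $a$, and the triplet vevs are $v_L$ and $v_R$. Parity breaking in the Dirac masses is measured by $\epsilon=s_at_{2\beta}$. Define
\begin{equation}\label{defs}
\begin{gathered}
1+i\epsilon t_\beta e^{-ia}=\rho\,e^{i\phi},\qquad \rho=\sqrt{1+\epsilon^2},\\
k=\frac{\epsilon}{1+\rho},\qquad r=e^{-i\phi}\frac{v_L}{v_R},\qquad U=e^{-i\phi/2}U_e .
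\end{gathered}
\end{equation}
All norms are Frobenius norms, $\|M\|^2=\Tr M^\dagger M$.

(i) \emph{For given $U$, the seesaw is inverted in closed form.} From the $3\times3$ matrices
\begin{equation}\label{ASK}
\begin{gathered}
A=U^TM_N^{-1}U,\qquad K=k\,(mU+U^\dagger m),\\
S=r\,U^TM_N^*U-e^{-2i\phi}M_\nu
\end{gathered}
\end{equation}
build the $6\times6$ matrices
\begin{equation}\label{JT}
J=\begin{pmatrix}0&A\\ S&-iK^*A\end{pmatrix},\qquad T=J^*J .
\end{equation}
With $t_n=\frac12\Tr T^n$, put
\begin{equation}\label{p}
p(\lambda)=\lambda^3-t_1\lambda^2+\frac{t_1^2-t_2}{2}\lambda-\frac{t_1^3-3t_1t_2+2t_3}{6},
\end{equation}
and split $P=p(T)$ into $3\times3$ blocks $P_{ij}$. If $P_{12}$ is invertible, which is the generic situation for $\epsilon\ne0$, then
\begin{equation}\label{main}
\boxed{\;M_D=-e^{i\phi}\,U\,P_{12}^{-1}P_{11}\;}
\end{equation}
The data must obey three real sum rules,
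\begin{equation}\label{sum}
\Tr\,(T^nP)=0,\qquad n=1,2,3 .
\end{equation}
No expansion is involved in \eqref{main} or \eqref{sum}.

(ii) \emph{$U$ is almost a matrix of signs, and the remainder is calculable.} Every solution with $\|M_D\|\le9$ MeV satisfies
\begin{equation}\label{Ubound}
\|U-s\|\le1.01\,\frac{\|M_D\|^2}{m_em_\tau}\simeq\left(\frac{\|M_D\|}{30\ \text{MeV}}\right)^2
\end{equation}
for some $s=\diag(\pm1,\pm1,\pm1)$, whatever the value of $\epsilon$. For TeV heavy neutrinos the natural size of $M_D$ is $\sqrt{m_\nu m_N}\approx0.2$ MeV, and the bound is below $10^{-4}$. One may therefore start from $U=s$ in \eqref{main} and iterate. If the number $q$ defined in \eqref{q} is below one, the relative error after $n$ steps is at most $1.01\,q^{n+1}$.

(iii) \emph{The solution is unique.} Fix any $r$, including $r=0$. For all $(U,M_N,\epsilon)$ outside a set of measure zero, no other Dirac matrix, with any other $U$, gives the same $M_\nu$ for the same $M_N$ and vevs. Here neither $\epsilon$ nor $M_D$ has to be small.

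(iv) \emph{The vacuum is determined as well.} Fix $0<\beta<\pi/4$. At almost every point of the model, $M_\nu$ and $M_N$ leave only finitely many possibilities for $M_D$, for the complex number $v_L/v_R$ and for the phase $a\ne0,\pi$.

Section~\ref{features} sets up the equations and section~\ref{story} recalls what was known about them. Sections~\ref{closed} to~\ref{vacuum} prove (i) to (iv) in turn.

\section{Generic features}\label{features}

The gauge group is $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. The lepton doublets $\ell_{L,R}$ couple to two triplets $\Delta_{L,R}$ and to a bi-doublet with
\begin{equation}
\langle\Phi\rangle=v\,\diag(\cos\beta,-\sin\beta\,e^{-ia}).
\end{equation}
The vev $v_R$ is real, while $v_L$ may be complex. Parity makes the two triplet Yukawa matrices equal and the two bi-doublet Yukawa matrices Hermitian.

\paragraph*{Mass relations.} In the charged lepton mass basis these conditions become (Eqs.~(26), (27) and (31) of~\cite{ST2}, or Eqs.~(14)--(16) of~\cite{Kiers})
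\begin{align}
U_emU_e-m&=i\epsilon\,(M_D+e^{-ia}t_\beta m),\label{o1}\\
M_D-U_eM_D^\dagger U_e&=i\epsilon\,(e^{ia}t_\beta M_D+m),\label{o2}\\
M_\nu&=\frac{v_L}{v_R}U_e^TM_N^*U_e-M_D^TM_N^{-1}M_D .\label{o3}
\end{align}
The unknowns are $M_D$ and $U_e$. The overall sign of $U_e$ is immaterial.

The value of $\rho$ in \eqref{defs} follows from $2s_at_\beta=\epsilon(1-t_\beta^2)$. With $M_D=e^{i\phi}D$, the first two relations read
\begin{align}
UmU&=\rho\,m+i\epsilon D,\label{a}\\
UD^\dagger U&=\rho\,D-i\epsilon\,m.\label{b}
\end{align}
For $\epsilon\neq0$ the second follows from the first: take the adjoint of \eqref{a} and multiply by $U$ on both sides. Any unitary $U$ and any $M_N$ thus define a point of the model, with $D$ given by \eqref{a} and $M_\nu$ by \eqref{o3}. This is the parameter space meant in (iii) and (iv).

\paragraph*{A convenient form.} Take the combinations $\eqref{b}+ik\,\eqref{a}$ and $\eqref{a}-ik\,\eqref{b}$, which are independent because $|k|<1$. Using $\rho-k\epsilon=1$ and $\epsilon-k\rho=k$, and setting $X=U^\dagger D$, one finds that \eqref{o1}--\eqref{o3} are equivalent to
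\begin{align}
X^TAX&=S,\label{X1}\\
X-X^\dagger&=iK,\label{X2}\\
mU-U^\dagger m&=ik\,(X+X^\dagger).\label{X3}
\end{align}
Here $A$ and $S$ are symmetric and $K$ is Hermitian.

\section{The story so far}\label{story}

For $\mathcal C$ the Dirac matrix is symmetric. Nemev\v sek, Senjanovi\'c and Tello~\cite{NST} obtained
\begin{equation}\label{Ccase}
M_D=M_N\sqrt{v_L/v_R-M_N^{-1}M_\nu}\,,
\end{equation}
whose $v_L=0$ form is the result featured in~\cite{key}. The square root generically has eight branches, and $v_L$ is a separate input.

For $\mathcal P$ with $\epsilon=0$, the matrix $X$ is Hermitian. Senjanovi\'c and Tello~\cite{ST1,ST2,ST3} solved this case through the normal form of complex symmetric matrices, again up to the choice of square roots. For $U=1$ they found the conditions
\begin{equation}\label{STsum}
\text{Im}\Tr\left(v_L^*/v_R-M_N^{-1}M_\nu^*\right)^n=0,\quad n=1,2,3 .
\end{equation}
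For $\epsilon\ne0$ they expressed $U_e$ through $M_D$ and showed that only the Hermitian part of $M_D$ is independent. Equations \eqref{X2} and \eqref{X3} are a version of these observations. They left the inversion of the seesaw open, and proposed to probe $M_D$ in scalar decays instead.

Kiers, Kiers, Szynkman and Tarutina~\cite{Kiers} then devised an algorithm. It starts from a matrix of signs for $U_e$, finds a complex orthogonal matrix by numerical minimisation, updates $U_e$ and repeats. It succeeded on all sixteen of their test points. The idea of iterating on $U_e$ in section~\ref{mismatch} is theirs. Formula \eqref{main} replaces the minimisation.

Expanding around the Hermitian solution is not enough in general. By \eqref{X2} the expansion parameter would be $\epsilon\,m_\tau/\|M_D\|$. For $\|M_D\|\approx0.2$ MeV this is of order one already at $\epsilon\approx10^{-4}$, far below the limit $|\epsilon|\lesssim2m_b/m_t$ from quark masses~\cite{STquark}.

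\section{The seesaw is solved without square roots}\label{closed}

One generation shows what to expect. There $X=h+iK/2$ with $h$ real, and the imaginary part of $X^2=S/A$ gives $h=\text{Im}(S/A)/K$. The real part is then a constraint on the data.

For matrices I shall prove the following. Every solution of \eqref{X1} and \eqref{X2} obeys the sum rules \eqref{sum} and the linear equation
\begin{equation}\label{linear}
P_{12}X=-P_{11}.
\end{equation}
Conversely, if $P_{12}$ is invertible and \eqref{sum} holds, then the solution of \eqref{linear} solves both \eqref{X1} and \eqref{X2}.

The tools are classical. Doubling the dimension and applying a factor of the characteristic polynomial is a method for matrix Riccati equations~\cite{Riccati}, and $J^*J$ is the standard invariant of an antilinear map~\cite{HongHorn}.

\paragraph*{Necessity.} The traces $t_n$ are always real, since $\Tr(J^*J)^n=\Tr(JJ^*)^n$. By Newton's identities, $p$ is the monic cubic whose roots have the power sums $t_1,t_2,t_3$.

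Let $X$ be a solution. The transpose of \eqref{X2} is $X^*+iK^*=X^T$. Together with \eqref{X1} it gives
\begin{equation}
(L^*)^{-1}JL=\begin{pmatrix}AX&A\\0&-X^TA\end{pmatrix},\quad L=\begin{pmatrix}1&0\\X&1\end{pmatrix}.
\end{equation}
Multiplying on the left by the complex conjugate,
\begin{equation}\label{tri}
L^{-1}TL=\begin{pmatrix}C&-iA^*K^*A\\0&C^\dagger\end{pmatrix},\quad C=(AX)^*AX .
\end{equation}
The traces of $C^n$ are real for the same reason as before, so $t_n=\Tr C^n$. Hence $p$ is the characteristic polynomial of both $C$ and $C^\dagger$.

By the Cayley--Hamilton theorem, only the upper right block of $L^{-1}PL$ survives. Call it $Z$. Then $T^nP$ is traceless, which is \eqref{sum}. Moreover
\begin{equation}
P=L\begin{pmatrix}0&Z\\0&0\end{pmatrix}L^{-1}=\begin{pmatrix}-ZX&Z\\-XZX&XZ\end{pmatrix},
\end{equation}
and the first row is \eqref{linear}.

\paragraph*{Sufficiency.} The sum rules say that $t_4,t_5,t_6$ obey the same linear recursion as the power sums of the roots of $p$. Thus $\Tr T^n$ is twice that power sum for all $n\le6$, which means
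\begin{equation}\label{square}
\det(\lambda-T)=p(\lambda)^2 .
\end{equation}
Therefore $P^2=0$. An invertible $P_{12}$ gives $P$ rank at least three, so its kernel and image coincide and have dimension three. Every vector in the kernel has the form $(x,Xx)$ with $X=-P_{12}^{-1}P_{11}$. The image of $P$ is thus the whole graph $\{(x,Xx)\}$.

Now introduce
\begin{equation}
G=\begin{pmatrix}-K&-i\\ i&0\end{pmatrix},\qquad Q=G^*J=i\begin{pmatrix}S&0\\0&-A\end{pmatrix}.
\end{equation}
$G$ is Hermitian and invertible, and $Q$ is symmetric. From $T=G^{-1}Q^*(G^*)^{-1}Q$ one sees that $GT$ is Hermitian and $QT$ symmetric. In other words $T^\dagger G=GT$ and $T^TQ=QT$. Since $p$ is real,
\begin{equation}
P^TQP=QP^2=0,\qquad P^\dagger GP=GP^2=0 .
\end{equation}
Both forms therefore vanish on the graph of $X$. For $Q$ this is \eqref{X1}, and for $G$ it is \eqref{X2}, as claimed.

The argument holds for any number of generations, with $p$ of the corresponding degree. It does not require $S$ to be invertible, so a massless neutrino in the type I seesaw is covered.

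\paragraph*{The formula applies generically.} Fix $\epsilon\ne0$ and consider the point $U=1$ with $M_N$ diagonal and positive. There $X=ikm$ and $K=2km$, and \eqref{tri} splits into three Jordan blocks. The matrix $P_{12}$ is diagonal, with
\begin{equation}
(P_{12})_{ii}=-\frac{2ik\,m_i}{m_{N_i}^2}\,p'(\lambda_i),\qquad \lambda_i=\frac{k^2m_i^2}{m_{N_i}^2}.
\end{equation}
It is invertible when the $\lambda_i$ are distinct. Since $\det P_{12}$ is real analytic on the connected space of $(U,M_N)$, it vanishes only on a set of measure zero. This completes the proof of (i).

\paragraph*{An example.} For a check by hand, take two generations with $A=1$, $K=\diag(0,2)$ and
\begin{equation}
S=\begin{pmatrix}2&1+i\\1+i&0\end{pmatrix}.
\end{equation}
Then $p=\lambda^2-4\lambda+2$ and
\begin{equation}
\frac{P_{11}}{2+2i}=\begin{pmatrix}i&-1\\1&1\end{pmatrix},\qquad
\frac{P_{12}}{2+2i}=\begin{pmatrix}0&-i\\-1&0\end{pmatrix}.
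\end{equation}
Equation \eqref{linear} gives $X=\left(\begin{smallmatrix}1&1\\1&i\end{smallmatrix}\right)$, which indeed satisfies $X^TX=S$ and $X-X^\dagger=iK$. Note that $P_{12}$ is invertible although $K$ is not.

\paragraph*{Singular $P_{12}$.} The construction remains useful here, provided $S$ is invertible and $p$ has distinct roots $\lambda_j$. By \eqref{square}, $\mathbb C^6$ is the sum of the three planes $\ker(T-\lambda_j)^2$. They are mutually orthogonal for the non-degenerate form $Q$, so each contains exactly two null directions. By \eqref{tri}, the graph of a solution is spanned by one null vector from each plane. A cubic and three quadratic equations thus give at most eight candidates, to be tested in \eqref{X2}.

This is what happens at $\epsilon=0$. There $T=\diag(A^*S,S^*A)$ and $P_{12}=0$. If $A^*S$ has distinct eigenvalues, \eqref{square} says that its characteristic polynomial is real, and the known conditions \eqref{STsum} are recovered.

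\section{The mismatch matrix follows from the masses}\label{mismatch}

It remains to impose \eqref{X3}, which fixes $U$.

\paragraph*{Size of the mismatch.} No entry of $UmU$ exceeds $m_\tau$ in modulus. For $\epsilon\ne0$ the $\tau\tau$ entry of \eqref{a} then gives $|\epsilon D_{\tau\tau}|\ge(\rho-1)m_\tau$, that is
\begin{equation}\label{kbound}
|k|\,m_\tau\le|(M_D)_{\tau\tau}| .
\end{equation}
This is the counterpart of the known bounds on $\epsilon$ for quarks~\cite{STquark} and for Dirac neutrinos~\cite{TelloDirac}. It implies
\begin{equation}\label{d}
d\equiv\frac{|k|\,\|M_D\|}{m_e}\le\frac{\|M_D\|^2}{m_em_\tau},
\end{equation}
so $d<0.1$ whenever $\|M_D\|\le9$ MeV.

Let $H=(X+X^\dagger)/2$ and $H'=UHU^\dagger$, both of norm at most $\|M_D\|$. Equation \eqref{X3} reads $mU-U^\dagger m=2ikH$, or equivalently $Um-mU^\dagger=2ikH'$. In components,
\begin{equation}
\begin{gathered}
m_i\,\text{Im}\,U_{ii}=kH_{ii},\\
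(m_i^2-m_j^2)\,U_{ij}=2ik\,(m_iH_{ij}-m_jH'_{ij}).
\end{gathered}
\end{equation}
The first line gives $\sum_i(\text{Im}\,U_{ii})^2\le d^2$. For $i\ne j$ the second gives $|U_{ij}|\le2d\,m_e/(m_\mu-m_e)\le d/100$. Hence
\begin{equation}
w\equiv\sum_i(\text{Im}\,U_{ii})^2+\sum_{i\ne j}|U_{ij}|^2\le1.001\,d^2 .
\end{equation}
Let $s_i$ be the sign of $\text{Re}\,U_{ii}$. Unitarity gives $\sum_i(1-|\text{Re}\,U_{ii}|)\le w$, so $\|U-s\|^2\le w+w^2$. For $d\le0.1$ this yields
\begin{equation}\label{Us}
\|U-s\|\le1.01\,d ,
\end{equation}
which proves \eqref{Ubound}. Up to the overall sign there are four choices of $s$.

\paragraph*{The iteration.} The unitary matrix $sU$ is close to one, so
\begin{equation}
U(\sigma)=s\left(\sqrt{1-\sigma^2}+i\sigma\right)
\end{equation}
with $\sigma$ Hermitian and $\|\sigma\|\le\|U-s\|$. Let $X(\sigma)=-P_{12}^{-1}P_{11}$, evaluated at $U(\sigma)$, and let $\mu_i=s_im_i$. Then \eqref{X3} becomes $\sigma=f(\sigma)$, where
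\begin{equation}\label{f}
f(\sigma)_{ij}=\frac{k\,(X+X^\dagger)_{ij}+i(\mu_i-\mu_j)\big(\sqrt{1-\sigma^2}\big)_{ij}}{\mu_i+\mu_j}.
\end{equation}
Starting from $\sigma_0=0$, define
\begin{equation}
\sigma_{n+1}=f(\sigma_n),\qquad M_D^{(n)}=e^{i\phi}\,U(\sigma_n)X(\sigma_n).
\end{equation}

Suppose we want all solutions with $\|M_D\|\le\bar M$, where $\delta=|k|\bar M/m_e\le0.1$. Assume that $P_{12}$ is invertible on the ball $\|\sigma\|\le2.1\,\delta$, and let $\Lambda$ be the Lipschitz constant of the explicit function $X(\sigma)$ there. The convergence criterion is
\begin{equation}\label{q}
q\equiv\frac{|k|\,\Lambda}{m_e}+3\delta<1 .
\end{equation}
It involves only the data and $\bar M$. When it holds, there is at most one such solution with the signs $s$, and if there is one,
\begin{equation}\label{error}
\|M_D^{(n)}-M_D\|\le1.01\,q^{n+1}\,\|M_D\| .
\end{equation}

To prove this, note that $|\mu_i+\mu_j|\ge2m_e$ and
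\begin{equation}
\left|\frac{\mu_i-\mu_j}{\mu_i+\mu_j}\right|\le\frac{m_\tau+m_\mu}{m_\tau-m_\mu}<1.13 .
\end{equation}
On a ball of radius $b<1$, the power series of $\sqrt{1-\sigma^2}$ shows that its Lipschitz constant is at most $b/\sqrt{1-b^2}$. With $b=2.1\,\delta$, the Lipschitz constant of $f$ is then at most $q$, and that of $U(\sigma)$ at most $1.03$. In particular $f$ has at most one fixed point in the ball.

By section~\ref{closed} and \eqref{Us}, a solution gives a fixed point $\sigma_*$ with $\|\sigma_*\|\le1.01\,d$. The set $\|\sigma-\sigma_*\|\le\|\sigma_*\|$ contains $\sigma_0$, lies inside the ball, and is mapped into itself. Therefore $\|\sigma_n-\sigma_*\|\le1.01\,d\,q^n$, and
\begin{equation}
\|M_D^{(n)}-M_D\|\le\left(\Lambda+1.03\,\|M_D\|\right)1.01\,d\,q^n .
\end{equation}
The definition of $d$ and $d\le\delta$ now give \eqref{error}.

The iteration also decides existence. If it stays in the ball it converges, and by section~\ref{closed} its limit solves \eqref{o1}--\eqref{o3} exactly when the sum rules hold there. If they fail, or if it leaves the ball, there is no solution with these signs and $\|M_D\|\le\bar M$.

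\paragraph*{When is $q$ small?} Keep $e^{-2i\phi}M_\nu$ fixed and rescale
\begin{equation}
(M_N,\,r,\,k,\,\bar M)\to(\xi^2M_N,\,r/\xi^2,\,\xi k,\,\xi\bar M),\quad \xi<1 .
\end{equation}
Then $X(\sigma)\to\xi X(\sigma)$ and $K\to\xi K$, so the relative departure from hermiticity is unchanged. On the other hand $\delta\to\xi^2\delta$, and $q$ decreases at least as fast as $\xi^2$. Thus, for any flavour structure with $P_{12}$ invertible at $U=s$, the criterion holds once the heavy neutrinos are light enough.

In the absence of further hierarchies, dimensional analysis suggests $q\sim\bar M^2/(m_em_\tau)$. This last statement is only an estimate, and $q$ can be much larger when $P_{12}$ is nearly singular.

\section{Broken parity makes the solution unique}\label{unique}

So far a second solution could still exist, either with different signs or with large entries of $M_D$ that cancel in the seesaw. Ref.~\cite{Kiers} noticed in its examples that wrong signs give no solution. I now exclude both possibilities for generic parameters, using only that the charged lepton masses are positive and distinct.

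For $\epsilon\ne0$ put $W=UmU$ and $B=(\epsilon M_N)^{-1}$. Eliminating $D$ with \eqref{a}, the matrix $F=\epsilon\,e^{-2i\phi}M_\nu$ becomes
\begin{equation}\label{F}
F=r\,U^T(B^*)^{-1}U+(W-\rho m)^TB\,(W-\rho m).
\end{equation}
Fix $r$. The triples $(\pm U,B,\rho)$ with $\rho>1$ form a connected analytic manifold $\mathcal M$ of real dimension $9+12+1=22$. Call a point \emph{ambiguous} if some $U'\ne\pm U$ gives the same $F$ for the same $B$ and $\rho$. Statement (iii) says that the ambiguous points have measure zero.

Write $\Sym M=M+M^T$ and vary $U$ by $\dot U=iUh$, with $h$ Hermitian. Then $\dot F=(\mathcal L_0-\rho\mathcal L_1)h$, where
\begin{equation}
\begin{aligned}
\mathcal L_0h&=\Sym\big(r\,U^T(B^*)^{-1}\dot U+W^TB\dot W\big),\\
\mathcal L_1h&=\Sym\big(mB\dot W\big).
\end{aligned}
\end{equation}
Both are real $12\times9$ matrices that depend only on $(U,B)$. Let $\Sigma\subset\mathcal M$ be the set where $\mathcal L_0-\rho\mathcal L_1$ has a kernel.

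The plan is to find an open region with no ambiguity, to show that $\Sigma$ is too small to disconnect $\mathcal M$, and to continue analytically. All sets below are semi-algebraic, so the usual rules for counting dimensions apply~\cite{BCR}.

\paragraph*{Step 1: $W$ determines $U$.} Suppose $U'mU'=UmU$. Since $WW^\dagger=Um^2U^\dagger$, we have $U'=U\omega$ with $\omega$ diagonal, and then $\omega_i\omega_jU_{ij}=U_{ij}$. If no entry of $U$ vanishes, $U'=\pm U$.

Likewise, $\dot W=0$ forces $h$ to be diagonal with $h_{ii}U_{ii}=0$. So $\dot W\ne0$ for all $h\neq0$, unless a diagonal entry of $U$ vanishes.

\paragraph*{Step 2: a region with no ambiguity.} For large $\rho$,
\begin{equation}\label{large}
\rho\,mBm-F/\rho=\Sym(mBW)+O(1/\rho).
\end{equation}
The derivative of the leading term is $\mathcal L_1$. At $U=B=1$ one has $\dot W=iV$, where $V=mh+hm$ is an arbitrary Hermitian matrix. Then $(\mathcal L_1h)_{ij}=i(m_iV_{ij}+m_jV_{ij}^*)$, so $\mathcal L_1$ is injective there and nearby.

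Choose $U_0$ close to $1$ with no vanishing entry, and let $W_0=U_0mU_0$. As $mW_0^\dagger$ is close to $m^2$, it equals $O\kappa O^{-1}$ with $\kappa$ diagonal and $O$ close to $1$. The symmetric matrices
\begin{equation}
B_0=(OO^T)^{-1},\qquad \Xi=m^{-1}O\kappa O^Tm^{-1}
\end{equation}
satisfy $\Xi\,mB_0=W_0^\dagger$, and so
\begin{equation}
\Tr\left[\Xi\,\Sym(mB_0W)\right]=2\Tr W_0^\dagger W .
\end{equation}
All the matrices $W$ have the same norm. By the Cauchy--Schwarz inequality, $\Sym(mB_0W)=\Sym(mB_0W_0)$ therefore implies $W=W_0$, and by Step~1, $U=\pm U_0$.

It follows that no point sufficiently close to $(U_0,B_0,\rho=\infty)$ is ambiguous. Otherwise take a sequence of ambiguous points with this limit. By compactness a subsequence of their partners $U'$ converges, necessarily to $\pm U_0$. This is impossible, because the injectivity of $\mathcal L_1$ at $(U_0,B_0)$ makes \eqref{large} one-to-one in a fixed neighbourhood of $U_0$ for all nearby $B$ and $1/\rho$.

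\paragraph*{Step 3: $\mathcal L_1$ is injective outside codimension two.} Let $U$ have no zero on its diagonal, and let $\mathcal L_1h=0$ with $h\ne0$. Put $\Omega=\dot Wm^{-1}$. Then $B\Omega$ is antisymmetric and nonzero. So $\Omega$ is traceless, has rank two, and is similar to $-\Omega^T$. It either has three distinct eigenvalues or is a single nilpotent Jordan block. In both cases it commutes only with polynomials in itself.

If $B'$ is symmetric and $B'\Omega$ is also antisymmetric, then $B^{-1}B'$ commutes with $\Omega$. Hence $B'$ is a combination of $B$ and $B\Omega^2$. For given $U$ and $h$, the allowed $B$ thus have at most four real dimensions.

The directions of $h$ have eight dimensions. The condition $\det\dot W=0$ removes at least one, since $h=1$ gives the invertible matrix $2iW$. For $U$ outside a proper algebraic subset, the condition $\Tr\Omega=0$ removes two. Indeed, for diagonal $U$ one has $\Tr\Omega=2i\sum_jU_{jj}^2h_{jj}$, which has real rank two when $U_{11}^2/U_{22}^2$ is not real.

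Adding the dimensions of $U$, $h$ and $B$ gives at most $9+6+4$ for generic $U$, and $8+7+4$ for special $U$. The matrices $U$ with a zero on the diagonal have dimension seven and contribute at most $7+12$. In every case the pairs $(U,B)$ with non-injective $\mathcal L_1$ have dimension at most $19$, out of $21$.

\paragraph*{Step 4: $\Sigma$ has codimension at least two.} Call a pair of $12\times9$ matrices \emph{good} if all their non-trivial complex linear combinations are injective on $\mathbb C^9$. The pairs that are not good form a closed algebraic set, since they are the projection of one along $\mathbb{CP}^1\times\mathbb{CP}^8$. I claim that $(\mathcal L_0,\mathcal L_1)$ is good for some $(U,B)$.

Goodness is an open condition, so it may be checked in a limit. Scaling up $B$ removes the term with $r$. Next take $U=e^{i\eta g/2}$ with $g=\diag(1,2,3)$, and let $\eta\to0$ in
\begin{equation}
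z_0\,(\mathcal L_0-\mathcal L_1)/\eta+z_1\mathcal L_1 .
\end{equation}
For real $z_{0,1}$ the limit is $V\mapsto i\Sym(xBV)$, and its complex conjugate is $V\mapsto-i\Sym(yB^*V^T)$, where
\begin{equation}
x=(z_1+iz_0g)\,m,\qquad y=(z_1-iz_0g)\,m .
\end{equation}
For complex $(z_0,z_1)\ne0$, a vector in the kernel is therefore a complex matrix $V$ for which both $xBV$ and $VB^*y$ are antisymmetric. At most one of the six diagonal entries of $x$ and $y$ vanishes.

A polynomial in $B$ and $B^*$ that vanishes for all $B$ also vanishes when the two are independent. It is thus enough to prove goodness for
\begin{equation}
B\to1,\qquad B^*\to\tilde B=\begin{pmatrix}1&1&0\\1&0&1\\0&1&0\end{pmatrix}.
\end{equation}
Let $V\ne0$ be in the kernel and put $\Gamma=\tilde Bxy$. If $x$ is invertible, $\Theta=xV$ and $\Theta\Gamma$ are both antisymmetric. If $y$ is invertible, $\Theta=y^{-1}V\tilde B$ and $\Gamma\Theta$ are both antisymmetric. In either case $\Theta\neq0$, and the product annihilates the null vector of $\Theta$. Antisymmetric $3\times3$ matrices with a common null vector are proportional, so the product equals $\lambda\Theta$ for some $\lambda$. Hence $\Gamma-\lambda$ has rank at most one.

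But with $xy=\diag(\zeta_1,\zeta_2,\zeta_3)$,
\begin{equation}
\Gamma-\lambda=\begin{pmatrix}\zeta_1-\lambda&\zeta_2&0\\ \zeta_1&-\lambda&\zeta_3\\0&\zeta_2&-\lambda\end{pmatrix}
\end{equation}
has the minors $\zeta_1\zeta_2$, $\zeta_2\zeta_3$, $-\lambda\zeta_1$ and $(\zeta_1-\lambda)\zeta_3$. These cannot all vanish when at most one $\zeta_i$ does. The claim follows.

The pairs $(U,B)$ that are not good therefore have dimension at most $20$. Every point of $\Sigma$ lies over such a pair. Where $\mathcal L_1$ is injective, only finitely many $\rho$ belong to $\Sigma$. The remaining pairs have dimension at most $19$ by Step~3, and $\rho$ adds one. Altogether $\dim\Sigma\le20$.

\paragraph*{Step 5: continuation.} The map $\Psi(\pm U,B,\rho)=(F,B,\rho)$ is proper, since $U(3)$ is compact. Away from $\Sigma$ it is an immersion and preserves dimensions. So $\Psi^{-1}(\Psi(\Sigma))$ is closed and has dimension at most $20$. Its complement $\mathcal M_0$ is connected and has full measure in $\mathcal M$.

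Take $u\in\mathcal M_0$. Its fibre is compact and discrete, so it consists of $u$ and finitely many other points $u_j$. The image of a small neighbourhood of $u_j$ is an analytic submanifold, given near $\Psi(u)$ by real analytic equations $\chi_j=0$. By properness, all preimages of points close to $\Psi(u)$ are close to $u$ or to some $u_j$. On a small ball around $u$, the ambiguous points are thus exactly the zeros of the analytic function $\prod_j|\chi_j\circ\Psi|^2$.

Consequently, either all points near $u$ are ambiguous or almost none are. Each alternative defines an open subset of $\mathcal M_0$, and the second occurs by Step~2. As $\mathcal M_0$ is connected, the second holds everywhere. This proves (iii). Large $\rho$ served only as a starting point, and the conclusion includes the physical range of small $\epsilon$.

\section{Neutrino masses fix the vacuum}\label{vacuum}

The matrix $M_\nu$ has twelve real parameters and $U$ has nine, which is why there are three sum rules. They can be spent on determining $v_L/v_R$ and $a$.

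Fix $\beta$ and consider $(U_e,v_L/v_R,a)\mapsto M_\nu$, a map between twelve-dimensional spaces. I first show that its Jacobian is not identically zero. Take $v_L=0$ and $\sin2a\ne0$. Take $M_N$ diagonal and positive, with the three ratios $m_i/m_{N_i}$ distinct. Finally take $U=\diag(e^{i\theta},1,1)$ with $\theta$ small and nonzero, and look for a variation that leaves $M_\nu$ unchanged.

Diagonal and off-diagonal variations decouple. At $\theta=0$ one has $D=ikm$, and an off-diagonal $h$ gives
\begin{equation}
(\dot M_\nu)_{ij}\propto\frac{m_i}{m_{N_i}}h_{ij}+\frac{m_j}{m_{N_j}}h_{ij}^* .
\end{equation}
This vanishes only for $h_{ij}=0$, and the same remains true for small $\theta$.

On the diagonal, $\dot M_\nu=0$ means
\begin{equation}\label{diagvar}
\dot r\,U_{ii}^2\,m_{N_i}^2=2D_{ii}\,(\dot D_{ii}+i\dot\phi D_{ii}),
\end{equation}
with $D_{ii}=m_i(U_{ii}^2-\rho)/(i\epsilon)$. For $i=\mu,\tau$ one has $D_{ii}=ikm_i$, and the bracket has imaginary part $\dot k\,m_i$. The real part of \eqref{diagvar} is then
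\begin{equation}
\text{Re}\,\dot r=-2k\dot k\,m_i^2/m_{N_i}^2,\qquad i=\mu,\tau .
\end{equation}
Hence $\text{Re}\,\dot r=\dot k=0$, and so $\dot a=\dot\phi=0$. For the electron, \eqref{diagvar} now says that $\dot r/D_{ee}$ is real. But $\dot r$ is purely imaginary and $D_{ee}$ is not, so $\dot r=0$. Then all $h_{ii}$ vanish too, and the Jacobian is nonzero.

Now include $M_N$ among both the arguments and the values of the map. By analyticity the Jacobian is nonzero almost everywhere, on each of the intervals $0<a<\pi$ and $\pi<a<2\pi$. The critical values have measure zero by Sard's theorem. So does their preimage, because the map is almost everywhere a local diffeomorphism. Every other fibre is discrete and semi-algebraic, hence finite. This proves (iv).

Nothing similar holds in the cases solved before. Formula \eqref{Ccase} accepts any $v_L$, and the conditions \eqref{STsum} are unaffected by a real shift of $v_L/v_R$.

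\section{Summary and outlook}

With parity as the LR symmetry, a complex bi-doublet vacuum makes the Dirac matrix obey the linear equation \eqref{linear}. The result is the formula \eqref{main} and the sum rules \eqref{sum}. The rates that probe the Higgs origin of neutrino mass, such as~\cite{ST2}
\begin{equation}
\Gamma(N_i\to W_L\ell_{Lj})\propto\frac{m_{N_i}}{M_{W_L}^2}\left|(V_R^\dagger M_D)_{ij}\right|^2
\end{equation}
with $M_N=V_Rm_NV_R^T$, are then generically predicted with no discrete ambiguity.

Two limitations should be kept in mind. First, \eqref{main} is a closed form at given $U$. I have not eliminated $U$ in finite terms, and the iteration is proved to converge only under \eqref{q}. Results (iii) and (iv) do not depend on that condition.

Second, uniqueness refers to exact data. The block $P_{12}$ vanishes with $\epsilon$, so telling the branches apart requires ever better precision as the Hermitian limit is approached. If parity alone must keep the strong CP phase small, $\epsilon$ is tiny~\cite{MN} and the Hermitian solution suffices in practice. The present results matter most when that phase is removed in another way, for instance by an axion. The propagation of experimental errors and of loop corrections through \eqref{main} is the natural next step.

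\section{Epilogue}

In~\cite{key} parity appears as the more difficult route to the same conclusion as charge conjugation. Once it is broken in the Dirac masses, it is in fact the more predictive one. Charge conjugation leaves eight Dirac matrices for every value of $v_L$. Parity generically leaves one, and allows only finitely many values of $v_L/v_R$.

\end{document}
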